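\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\title{A short proof of the quotient construction\\
for hidden spatiotemporal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hidden symmetries of turbulence are symmetries of a normalized system, in which
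states related by a Galilean transformation and a temporal scaling are
identified. Mailybaev proved that a homogeneous incompressible system induces a
normalized flow with an explicit invariant probability measure, and that
rotations and spatial scalings map this measure to other invariant measures.
We give a short self-contained proof. It passes to the quotient in one step and
uses no result from ergodic theory: a single estimate for the ends of a time
interval shows both that the normalized flow exists for all times and that it
preserves the measure. Spatial periodicity is not needed. The action of
symmetries follows from one identity for observables of degree one. The same
identity gives the independence of hidden symmetry from the normalization and
the formulas for structure functions in terms of multipliers.
\end{abstract}

\section{Introduction}

Intermittency destroys the statistical scale invariance of turbulent velocity
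fields~\cite{Frisch}. Kolmogorov suggested that ratios of velocity increments
remain self-similar nevertheless~\cite{K62}. Mailybaev~\cite{M} placed this idea
in a dynamical framework. One follows a fluid particle, divides the velocity
relative to it by a local amplitude, and measures time in local turnover times.
Scale invariance of the resulting statistics is called hidden symmetry. It has
since been studied for the Navier--Stokes system~\cite{MT} and used to compute
anomalous exponents in shell models~\cite{M22,M26}.

The framework rests on the main theorem of~\cite{M}, Theorem~7 there: the
normalized dynamics is a flow, it has an explicit invariant measure, and spatial
symmetries act on such measures. Our purpose is to prove this theorem by an
elementary and much shorter argument.

\subsection{Spatiotemporal symmetries}
\label{sec:sym}

The model case is the Euler system in $\R^d$. A state $x$ is a velocity field
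$\bu(\cdot)$, and the evolution operator $\Phi^t$ is assumed to exist. Let
$T_{\br,t}$ be $\Phi^t$ followed by the translation
$\bu(\cdot)\mapsto\bu(\br+\cdot)$. Let
\[
h_{b,\bw}:\ \bu\mapsto\frac{\bu-\bw}{b},
\qquad
g:\ \bu(\cdot)\mapsto M\bu(M^{-1}\cdot),
\]
where $b>0$, $\bw\in\R^d$, and $M=M_g$ is a positive multiple of an orthogonal
matrix. The maps $h_{b,\bw}$ form the group $\HH$ of Galilean transformations
and temporal scalings. The maps $g$ form the group $\G$ of rotations and spatial
scalings. We need only the following consequences of the commutation relations
in~\cite[Tab.~1]{M}:
\begin{gather}
T_{\br,t}T_{\br',t'}=T_{\br+\br',t+t'},\qquad
h_{b,\bw}h_{b',\bw'}=h_{bb',\,b'\bw+\bw'},\qquad
h_{b,\bw}T_{\br,t}=T_{\br-\bw t,\,bt}\,h_{b,\bw},
\label{eq:comm}\\
g\,T_{\br,t}=T_{M\br,t}\,g,\qquad
g\,h_{b,\bw}=h_{b,M\bw}\,g.
\label{eq:commg}
\end{gather}
From here on, $\X$ is any measurable space on which such groups act, with
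$T_{\br,t}x$ and $h_{b,\bw}x$ jointly measurable in all arguments, each
$g\in\G$ measurable, and each $M_g$ an invertible matrix. The case $d=0$ is
allowed. It is the setting without Galilean transformations used
in~\cite{M} for shell models.

\subsection{Quotient construction}

The proof in~\cite{M} has two stages. The Galilean quotient is built first,
and the flow property, the invariant measure and the commutation relations are
established for it. A second quotient is then taken with respect to temporal
scalings, using a time-change theorem quoted from~\cite{CFS}. Altogether the
argument passes through Theorems 1, 2, 5 and 6, Propositions 1 and 7, and
Lemmas 1, 2 and 4--7 of that paper. We know of no other proof of the full
statement.

We build neither the intermediate system nor a time-changed flow on $\X$. The
main point is that an integral along a particle path, weighted by the local
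amplitude, is an integral in normalized time. Applying the normalized flow for
time $\tau$ only moves the two ends of the interval of integration. The integral
therefore changes by a bounded amount, however long the interval is, and
invariance follows. The same estimate for the constant function shows that
normalized time runs over the whole real line. Apart from Tonelli's theorem and
changes of variables, the only tools are the existence, uniqueness and Liouville
theorems for ordinary differential equations.

Several ingredients have classical sources. Stationarity of an incompressible
homogeneous field seen from a particle goes back to Lumley~\cite{Lumley}; see
also~\cite{PS,Zirbel}. Our Step~2 proves it by the standard computation for
measure-preserving random shifts, due to Geman and Horowitz~\cite{GH} and
Mecke~\cite{Mecke}; see~\cite[Prop.~4.5]{LT} for a general form. Invariant
measures of time-changed flows are treated in~\cite{Totoki,CFS}. Discarding the
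ends of a long time interval is the device of Krylov and Bogolyubov~\cite{KB}.
The substitution of normalized time in averages appears in~\cite[Prop.~3]{M}
and~\cite[\S5]{MT}. Our use of homogeneous observables parallels the theory of
tail measures~\cite{BS,DHS}. We assume none of these results. Our contribution
is to combine these ideas into a direct proof.

\subsection{Structure of the paper}

Section~\ref{sec:main} states and proves the main theorem.
Section~\ref{sec:hidden}, which is not needed for that proof, derives
Theorems~4 and~8 of~\cite{M} from its last step. A brief conclusion follows.

\section{Quotient construction with temporal scalings and Galilean
transformations}
\label{sec:main}

\subsection{Representative set and incompressibility}

Fix a measurable function $\bV:\X\to\R^d$ and a measurable function
$A:\Z\to(0,\infty)$ on the set $\Z=\{\bV=\bz\}$, such that
\begin{equation}
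\bV(h_{b,\bw}x)=\frac{\bV(x)-\bw}{b},\qquad
\bV(gx)=M_g\bV(x),\qquad
A(h_{b,\bz}z)=\frac{A(z)}{b}.
\label{eq:VA}
\end{equation}
For a fluid, one may take $\bV(x)=\bu(\bz)$ and let $A$ be a local norm of the
velocity. The representative set is $\Y=\{z\in\Z: A(z)=1\}$. Define
\[
Q(x)=h_{1,\bV(x)}x\in\Z,\qquad P(z)=h_{A(z),\bz}z\in\Y,\qquad
a=A\circ Q,\qquad \pi=P\circ Q.
\]
On $\Y$ we have $a=1$ and $\pi=\mathrm{id}$. Relations (\ref{eq:comm}) and
(\ref{eq:VA}) give $Q\,h_{b,\bw}=h_{b,\bz}\,Q$, and hence
\begin{equation}
\pi(x)=h_{a(x),\bV(x)}x,\qquad
a(h_{b,\bw}x)=\frac{a(x)}{b},\qquad
\pi(h_{b,\bw}x)=\pi(x).
\label{eq:api}
\end{equation}

Each state determines the velocity field $\bv_x(\br,t)=\bV(T_{\br,t}x)$. We
assume \emph{incompressibility}: for every $x$, the field $\bv_x$ and its spatial
gradient are continuous in $(\br,t)$, and $\operatorname{div}\bv_x=0$.

\begin{definition}
A probability measure $\mu$ on $\X$ is admissible if it is invariant under all
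$T_{\br,t}$ (stationarity and homogeneity), if $\int a\,d\mu<\infty$, and if
$\mu$-almost every $x$ satisfies
\begin{equation}
\sup_{\br\in\R^d,\ |t|\le n}\frac{|\bv_x(\br,t)|}{1+|\br|}<\infty
\quad\text{for all } n.
\label{eq:growth}
\end{equation}
\end{definition}

In~\cite{M}, almost every state is assumed to be periodic in space. This implies
(\ref{eq:growth}), since a continuous field periodic in $\br$ is bounded for
$|t|\le n$. Thus every measure considered there is admissible.

The set of states satisfying (\ref{eq:growth}) is measurable, because the
supremum can be taken over rational points. It is preserved by $T_{\br,t}$, $\HH$
and $\G$, which change the arguments and values of $\bv_x$ affinely. We replace
$\X$ by this set. The standard theory of differential equations~\cite{Hartman}
then says that
\begin{equation}
\dot\gamma(t)=\bv_x(\gamma(t),t)
\label{eq:ode}
\end{equation}
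has a unique solution on $\R$ for every initial condition, and that
$\gamma(0)\mapsto\gamma(t)$ is a volume-preserving diffeomorphism of $\R^d$.
Let $\bR^t(x)$ be the solution with $\bR^0(x)=\bz$. As in~\cite{M}, it is taken
to be measurable in $(x,t)$; this is automatic, since it is a pointwise limit
of Euler polygons.

\subsection{Normalized flow and invariant measure}

The state seen from the moving particle and the particle's clock are
\[
L^tx=T_{\bR^t(x),t}\,x,\qquad
\theta^t(x)=\int_0^t a(L^sx)\,ds.
\]
For $y\in\Y$ whose clock is finite at all times, the normalized flow is
\begin{equation}
\Psi^\tau y=\pi L^ty,\qquad \tau=\theta^t(y).
\label{eq:Psi}
\end{equation}
This is the map $P\circ\Omega^\tau_A$ of~\cite{M}, where $\Omega^t=Q\circ L^t$.
It is defined for all $\tau$ on the set
\[
\Y_0=\{y\in\Y:\ t\mapsto\theta^t(y)\text{ is a bijection of }\R\},
\]
which does not depend on any measure. The restriction to $\Y_0$ is implicit
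in~\cite{M}, where the change of time is taken from ergodic theory. We prove
that it discards only a null set.

For a positive integrable function $B$, write $d\mu_B=B\,d\mu/\int B\,d\mu$.
The normalized measure of $\mu$ and its transform by $g\in\G$ are
\begin{equation}
\nu=\pi_\sharp\mu_a,\qquad
g_\star\nu=(P\circ g)_\sharp\nu_C,\quad C=A\circ g.
\label{eq:nu}
\end{equation}
The second formula makes sense because $g\Y\subset\Z$ by (\ref{eq:VA}). Whenever
it is used we assume $\int C\,d\nu<\infty$, as does~\cite{M}.

\begin{theorem}[{\cite[Theorem~7]{M}, with periodicity relaxed}]
\label{th:main}
Let $\mu$ be admissible.
\begin{itemize}
\item[(i)] The maps $\Psi^\tau$ form a measurable flow on $\Y_0$. The measure
$\nu$ is concentrated on $\Y_0$ and is invariant for this flow.
\item[(ii)] For $g\in\G$, the measure $g_\star\nu$ is the normalized measure of
$g_\sharp\mu$. It is concentrated on $\Y_0$ and is invariant for the same flow.
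\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{Step 1. Changes of frame.}
If $\gamma$ solves (\ref{eq:ode}), then $s\mapsto\gamma(t+s)-\gamma(t)$ solves
the same equation for the state $T_{\gamma(t),t}x$. For $h=h_{b,\bw}$, relations
(\ref{eq:comm}) and (\ref{eq:VA}) give
$\bv_{hx}(\br-\bw t,bt)=(\bv_x(\br,t)-\bw)/b$. Uniqueness of solutions therefore
yields
\begin{equation}
\bR^s(T_{\gamma(t),t}x)=\gamma(t+s)-\gamma(t),\qquad
\bR^{bt}(hx)=\bR^t(x)-\bw t.
\label{eq:R}
\end{equation}
Taking $\gamma(t)=\bR^t(x)$ and using (\ref{eq:comm}) and (\ref{eq:api}), we get
\begin{equation}
L^sL^t=L^{t+s},\qquad L^{bt}h=hL^t,\qquad
\theta^{t+s}(x)=\theta^t(x)+\theta^s(L^tx),\qquad
\theta^{bt}(hx)=\theta^t(x),
\label{eq:L}
\end{equation}
where the third identity is used only when the clock of $x$ is finite.

\paragraph{Step 2. The flow $L^t$ preserves $\mu$.}
Fix $t$, and let $\Gamma_x(\br)=\br+\bR^t(T_{\br,0}x)$. By (\ref{eq:R}),
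$\Gamma_x$ is the solution map $\gamma(0)\mapsto\gamma(t)$, so it is a
volume-preserving bijection. Also $L^tT_{\br,0}x=T_{\Gamma_x(\br),t}x$. Let
$\chi$ be the indicator of the unit cube in $\R^d$. For measurable $f\ge0$,
\begin{align*}
\int f(L^tx)\,d\mu
&=\iint\chi\big(\br+\bR^t(x)\big)\,f(L^tx)\,d\br\,d\mu\\
&=\iint\chi\big(\Gamma_x(\br)\big)\,f\big(T_{\Gamma_x(\br),t}x\big)\,d\br\,d\mu\\
&=\iint\chi(\br)\,f(T_{\br,t}x)\,d\br\,d\mu=\int f\,d\mu.
\end{align*}
In the second line we replaced $x$ by $T_{\br,0}x$ for each fixed $\br$. In the
third we changed the variable $\br$ for each fixed $x$, and then used the
invariance of $\mu$ under $T_{\br,t}$.

\paragraph{Step 3. The normalized flow.}
Put $m=\int a\,d\mu$. Step~2 gives $\int\theta^t\,d\mu=tm$, so almost every
state has a finite clock at all times. These states form a measurable set
preserved by $L^t$ and $\HH$, and in this step we work within it. Then
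$t\mapsto\theta^t(x)$ is strictly increasing and locally absolutely continuous.
Its inverse is jointly measurable, being less than $t$ exactly when
$\tau<\theta^t(x)$. Hence $\Psi^\tau y$ is measurable in $(\tau,y)$ on its domain
$\bigcup_n\{\theta^{-n}(y)<\tau<\theta^n(y)\}$.

Consider the curve $\{(\theta^s(x),\pi L^sx):s\in\R\}$ in $\R\times\Y$. By
(\ref{eq:api}) and (\ref{eq:L}), it does not change when $x$ is replaced by $hx$.
Taking $hx=\pi x$, we see that it is the graph of $\tau\mapsto\Psi^\tau(\pi x)$.
When $x$ is replaced by $L^tx$, its first coordinate is shifted by
$-\theta^t(x)$. Thus
\begin{equation}
\Psi^\tau(\pi L^tx)=\Psi^{\tau+\theta^t(x)}(\pi x),
\label{eq:key}
\end{equation}
each side being defined if and only if the other is. For $x\in\Y_0$, this says
that $\Y_0$ is invariant and that
$\Psi^\tau\Psi^{\tau'}=\Psi^{\tau+\tau'}$ on $\Y_0$.

Let $\psi:\Y\to[0,1]$ be measurable. Put $\psi_\tau(y)=\psi(\Psi^\tau y)$ where
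this is defined, and $\psi_\tau(y)=0$ elsewhere. For $t>0$, Step~2, identity
(\ref{eq:key}) and the substitution $\eta=\tau+\theta^s(x)$ give
\begin{equation}
tm\int\psi_\tau\,d\nu
=\int\!\!\int_0^t\psi_\tau(\pi L^sx)\,a(L^sx)\,ds\,d\mu
=\int\!\!\int_\tau^{\tau+\theta^t(x)}\psi_\eta(\pi x)\,d\eta\,d\mu.
\label{eq:ends}
\end{equation}
Since $0\le\psi_\eta\le1$, the last inner integral differs by at most $|\tau|$
from its value for $\tau=0$. Therefore
\[
\left|\int\psi_\tau\,d\nu-\int\psi\,d\nu\right|\le\frac{|\tau|}{tm}
\qquad\text{for every }t>0,
\]
and the left-hand side is zero. For $\psi=1$ this says that $\Psi^\tau$ is
defined $\nu$-almost everywhere; taking all integer $\tau$ gives $\nu(\Y_0)=1$.
For general $\psi$ it is the invariance of $\nu$. This proves~(i).

\paragraph{Step 4. Symmetries.}
Say that a measurable function $F$ on $\X$ has \emph{degree} $p$ if
$F(h_{b,\bw}x)=b^{-p}F(x)$ for all $b$, $\bw$ and $x$. By (\ref{eq:commg}),
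$F\circ g$ has the same degree as $F$. If $F\ge0$ has degree one, then
$F=a\cdot(F\circ\pi)$ by (\ref{eq:api}), and so
\begin{equation}
\int F\,d\nu=\frac{\int F\,d\mu}{\int a\,d\mu}.
\label{eq:one}
\end{equation}
For measurable $\psi\ge0$ on $\Y$, take $F=a\cdot(\psi\circ\pi)$, which has
degree one and equals $\psi$ on $\Y$. On $\Y$ we have $C=a\circ g$ and
$P\circ g=\pi\circ g$, because $g\Y\subset\Z$. Hence
\begin{equation}
\int\psi\,d(g_\star\nu)
=\frac{\int F\circ g\,d\nu}{\int a\circ g\,d\nu}
=\frac{\int F\circ g\,d\mu}{\int a\circ g\,d\mu}.
\label{eq:gstar}
\end{equation}
The right-hand side is the integral of $\psi$ against the normalized measure of
$g_\sharp\mu$. Finally, $g_\sharp\mu$ is admissible: it is invariant under
$T_{\br,t}$ by (\ref{eq:commg}), and $\int a\circ g\,d\mu=m\int C\,d\nu<\infty$
by (\ref{eq:one}). Applying (i) to $g_\sharp\mu$ proves~(ii). \qed

\section{Hidden symmetries and intermittency}
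\label{sec:hidden}

\subsection{Symmetries of the normalized measure}

By (\ref{eq:one}), the normalized measure records the $\mu$-averages of
observables of degree one, up to a common factor, and nothing else. This gives a
description of hidden symmetry in which $\bV$ and $A$ do not appear.

\begin{theorem}
\label{th:intr}
Let $g\in\G$. Then $g_\star\nu=\nu$ if and only if there is
$\kappa\in(0,\infty)$ such that
\begin{equation}
\int F\circ g\,d\mu=\kappa\int F\,d\mu
\quad\text{for all $F\ge0$ of degree one.}
\label{eq:kappa}
\end{equation}
\end{theorem}

The next statement contains Theorem~8 and Corollaries~1, 6 and~7 of~\cite{M}.

\begin{corollary}
\label{cor}
The property $g_\star\nu=\nu$ does not depend on the representative set. It
holds whenever $(g\circ h)_\sharp\mu=\mu$ for some $h\in\HH$. All measures
$h_\sharp\mu$ with $h\in\HH$ have the same normalized measure, and
$(g'\circ g)_\star\nu=g'_\star(g_\star\nu)$ for $g,g'\in\G$.
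\end{corollary}

\subsection{Structure functions in terms of multipliers}

Fix $g\in\G$, to be thought of as doubling the spatial resolution. Put
$a_n=a\circ g^n$ and $c_n=\int a_n\,d\nu$, and assume that $c_n<\infty$ for
$n\ge0$. The multipliers $\sigma_n=a_{n+1}/a_n$, $n\in\mathbb{Z}$, have degree
zero. Write
\[
\bs_\ominus=(\sigma_0,\sigma_{-1},\dots),\qquad
\bs_-=(\sigma_{-1},\sigma_{-2},\dots),
\]
and let $\mathbf{S}$ relabel $\bs_\ominus$ as $\bs_-$, that is,
$(\mathbf{S}\bs_\ominus)_j=\sigma_{j+1}$ for $j<0$. Under
$\nu^{(n)}=g^n_\star\nu$, let $\nu^{(n)}_\ominus$ be the law of $\bs_\ominus$,
and let $\rho^{(n)}(d\sigma_0|\bs_-)$ be the conditional law of $\sigma_0$. Define
\begin{equation}
d\lambda_p^{(n)}=2^{-np}c_n\prod_{j=1}^n\sigma_{-j}^{p-1}\;d\nu^{(n)}_\ominus.
\label{eq:lambda}
\end{equation}

\begin{theorem}[{\cite[Theorem~4]{M}}]
\label{th:sf}
Let $n\ge0$, and let $F\ge0$ have degree $p$. Then
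$c_n=\prod_{j=1}^n\int a\circ g\,d\nu^{(j-1)}$, and
\begin{gather}
2^{-np}\int F\circ g^n\,d\nu
=\int\mathbb{E}_{\nu^{(n)}}[F\,|\,\bs_\ominus]\,d\lambda_p^{(n)},
\label{eq:sf}\\
d\lambda_p^{(n+1)}(\bs_\ominus)
=2^{-p}\sigma_{-1}^p\,\rho^{(n+1)}(d\sigma_0|\bs_-)\,
d\big(\mathbf{S}_\sharp\lambda_p^{(n)}\big)(\bs_-).
\label{eq:rec}
\end{gather}
\end{theorem}

A signed $F$ with $F\circ g^n\in L^1(\nu)$ is handled by taking positive and
negative parts. Recursion (\ref{eq:rec}) is the one from which~\cite{M} obtains
scaling exponents as Perron--Frobenius eigenvalues, under further assumptions of
convergence.

\subsection{Proofs of Theorems~\ref{th:intr} and~\ref{th:sf} and
Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{th:intr}]
Restriction to $\Y$ is a bijection between nonnegative functions of degree one
and nonnegative measurable functions on $\Y$. Hence $g_\star\nu=\nu$ means that
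the right-hand sides of (\ref{eq:one}) and (\ref{eq:gstar}) agree for all such
$F$. This is (\ref{eq:kappa}), in which the choice $F=a$ forces
$\kappa=\int a\circ g\,d\mu/\int a\,d\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (\ref{eq:kappa}) does not involve the representative set. If
$(g\circ h_{b,\bw})_\sharp\mu=\mu$, it holds with $\kappa=b$. Replacing $\mu$ by
$(h_{b,\bw})_\sharp\mu$ divides the numerator and the denominator in
(\ref{eq:one}) by $b$. The group law follows from Theorem~\ref{th:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sf}]
By (\ref{eq:gstar}), every $W\ge0$ of degree one satisfies
$\int W\circ g^n\,d\nu=c_n\int W\,d\nu^{(n)}$. The choice $W=a\circ g$ gives the
formula for $c_n$. Now choose $W=F\,a_{-n}^{1-p}$. On $\Y$ we have
$W\circ g^n=F\circ g^n$ and $1/a_{-n}=\sigma_{-1}\cdots\sigma_{-n}$, so
\[
\int F\circ g^n\,d\nu=c_n\int F\prod_{j=1}^n\sigma_{-j}^{p-1}\,d\nu^{(n)}.
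\]
Conditioning on $\bs_\ominus$ gives (\ref{eq:sf}). For
$F=a^p\varphi(\bs_\ominus)$ with measurable $\varphi\ge0$, it reads
\[
\int\varphi\,d\lambda_p^{(n)}
=2^{-np}\int a_n^p\,\varphi(\sigma_n,\sigma_{n-1},\dots)\,d\nu.
\]
Since $a_{n+1}=\sigma_na_n$, comparing this formula for $n$ and $n+1$ shows that
the $\bs_-$-marginal of $\lambda_p^{(n+1)}$ is
$2^{-p}\sigma_{-1}^p\,\mathbf{S}_\sharp\lambda_p^{(n)}$. The density in
(\ref{eq:lambda}) does not involve $\sigma_0$, so the conditional law of
$\sigma_0$ for $\lambda_p^{(n+1)}$ is $\rho^{(n+1)}$. These two facts give
(\ref{eq:rec}).
\end{proof}

\section{Conclusion}

The quotient construction reduces to three integral identities. Homogeneity and
incompressibility make the motion along particle paths measure preserving.
Identity (\ref{eq:ends}) carries this invariance to the quotient and shows that
the normalized flow is complete. Identity (\ref{eq:one}) accounts for the action
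of spatial symmetries. Periodicity can be replaced by a growth bound, whose only
role is to keep particles from escaping in finite time.

As in~\cite{M}, the existence of the original flow is a hypothesis. We make no
claim on whether hidden scaling symmetry actually holds in Navier--Stokes
turbulence. Theorem~\ref{th:intr} restates that question as the common rescaling
of all averages of degree one.

\end{document}
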